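# Fully Dynamic String Covers in Polylogarithmic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cover of a string $T$ is a string whose occurrences together contain every position of $T$. Covers of a static string can be found in linear time. Mitani et al. (CPM 2024) showed how to update the shortest cover after one edit that is then undone, and the fully dynamic problem remained open (Radoszewski and Zuba, SPIRE 2024). We solve it. We maintain a collection of strings of total length $N$ under edits, splits and concatenations, and report all covers of any fragment, in $O(\log^2 N)$ time per operation with high probability. A deterministic version is slower by a factor $(\log\log N)^{O(1)}$.

For a static text of length $n$ we obtain an index of size $O(n)$, built in $O(n)$ time, that reports all covers of a fragment in $O(\log n)$ time. The best previous index has size $O(n\log n)$ and query time $O(\log n\log\log n)$.

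We build on Radoszewski's description of overlapping consecutive occurrences by triangles assigned to runs (ESA 2023). We show that these triangles can be composed along the text, and that at each length scale only a constant number of compositions matter, however long the text is.

## 1 Introduction

A string $C$ is a *cover* of a string $T$ if every position of $T$ belongs to an occurrence of $C$. Covers are the basic form of quasiperiodicity [3]. For a string of length $n$, the shortest cover [4] and all covers [18] can be computed in $O(n)$ time. For a packed string over an alphabet of size $\sigma$, time $O(n/\log_\sigma n)$ suffices [20]. The lengths of all covers form $O(\log n)$ disjoint arithmetic progressions [10], and we always report them in this form.

Our main result is a data structure that maintains covers in polylogarithmic time per update. We state it in Section 1.1, give applications to static texts in Section 1.2, and outline the approach in Section 1.3.

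### 1.1 Covers of dynamic strings

Several kinds of regularity can be maintained while a string is edited, including periods (see [20]) and squares [2]. Much less is known about covers. Mitani et al. [17] compute the shortest cover in $O(\log n)$ time after one character edit, provided that each edit is applied to the original string. They present this as a first step towards the fully dynamic setting.

Radoszewski and Zuba [20] record that no algorithm is known in that setting. They also show that the method that works for periods fails: computing the shortest cover from scratch takes $\Omega(n/\log n)$ queries in the PILLAR model (see Section 2.2). To our knowledge, nothing faster than recomputation after each edit was known.

We consider the problem in the persistent model of Gawrychowski et al. [14].

> **Dynamic Covers**
>
> **Updates:** $\mathrm{makestring}(U)$ adds an explicitly given string to the collection. $\mathrm{concat}(U,V)$ adds $UV$. $\mathrm{split}(U,k)$ adds the length-$k$ prefix of $U$ and the remaining suffix. The arguments stay in the collection.
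>
> **Query input:** A fragment $X$ of a string in the collection.
>
> **Query output:** The lengths of all covers of $X$.

Inserting, deleting or substituting a character takes $O(1)$ updates. So does moving or copying a fragment of any length. Let $N$ be the total length of the strings in the collection.

**Theorem 1.** *Dynamic Covers can be solved so that, with high probability, a concatenation, a split or a query takes $O(\log^2 N)$ time, and $\mathrm{makestring}(U)$ takes $O(|U|\log N)$ time. The same bounds multiplied by $(\log\log N)^{O(1)}$ can be achieved deterministically.*

In particular, all covers of a string of length at most $n$ can be maintained over polynomially many edits in $O(\log^2 n)$ time per edit.

### 1.2 Applications to static texts

Crochemore et al. [10] introduced *internal* cover queries, which ask for the covers of a fragment of a fixed text. Their index takes $O(n\log n)$ space and construction time. With the weighted ancestor queries of Belazzougui et al. [6], it returns the shortest cover in $O(\log n)$ time and all covers in $O(\log n\log\log n)$ time. We improve the space, the construction time and the time for reporting all covers.

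**Theorem 2.** *For a text of length $n$ over an integer alphabet, there is an index of size $O(n)$ that reports all covers of any fragment in $O(\log n)$ time. It can be constructed deterministically in $O(n)$ time.*

Suppose next that the text is given by a straight-line program with $g$ rules. The covers of the whole text can then be computed in $O(g\log n\,(g+\log^2 n))$ time [15, 13]; see [20]. Performing one update per rule in Theorem 1 gives the following bound, which applies to all fragments.

**Corollary 3.** *A straight-line program with $g$ rules that generates a text of length $n$ can be preprocessed in $O(g\log^2 n)$ time so that all covers of any fragment are reported in $O(\log^2 n)$ time. Both bounds hold with high probability.*

### 1.3 Our approach

Radoszewski [19] observed that the fragments whose next occurrence overlaps them are described by runs: each run contributes one triangle-shaped set of fragments. He added up these triangles to construct the Cover Suffix Tree in linear time.

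We intersect them instead. A cover moves through the text from each occurrence to the next, and the fragments that make a given sequence of moves again form a triangle. Our main combinatorial result (Theorem 10) concerns fragments of length $\Theta(L)$ that are not highly periodic. It says that they can travel between two given positions along only $O(1)$ sequences of moves. Hence any stretch of the text has a summary of constant size at scale $L$, and adjacent summaries can be combined in constant time.

The closest earlier construction is that of [10]. It also stores information on covering in a tree over the text, but it spends space linear in the length of a stretch on each node. Our treatment of periodic covers follows [10, 20]. Gap sequences of equally long covers of biinfinite words were compared by Barbero et al. [5]; we do not use their results.

### 1.4 Structure of the paper

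Section 2 contains definitions and known tools. Section 3 proves the combinatorial result, and Section 4 turns it into summaries. Section 5 describes the query algorithm. Theorems 1 and 2 are proved in Sections 6 and 7, and Section 8 lists open questions.

## 2 Preliminaries

### 2.1 Strings

We use the word RAM with words of $\Omega(\log N)$ bits, or $\Omega(\log n)$ bits for a static text. Characters are polynomially bounded integers.

Let $T=T[1]\cdots T[n]$. We identify a *fragment* of $T$ with its interval of positions $F=[i..j]$, so inclusion, union and intersection of fragments refer to intervals. We write $F+e=[i+e..j+e]$. The fragment $F$ *matches at shift* $e\in\mathbb Z$ if $F+e\subseteq[1..n]$ and $T[t]=T[t+e]$ for all $t\in F$.

A *border* of a string $X$ is a nonempty string that is both a prefix and a suffix of $X$, possibly $X$ itself. Every cover is a border. We write $\mathrm{per}(X)$ for the smallest period of $X$.

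A *run* $(a,b,p)$ is a fragment $[a..b]$ with smallest period $p$ and length at least $2p$ that cannot be extended in either direction without losing period $p$. A string is *primitive* if it is not a power of a shorter string. The prefix of $X$ of length $\mathrm{per}(X)$ is primitive.

The next facts are standard consequences of the periodicity lemma [12]; see [9].

**Lemma 4.**

- (a) *Two distinct shifts at which $F$ matches differ by at least $\mathrm{per}(F)$.*
- (b) *If $\mathrm{per}(Z)\le|Z|/2$, then the fragment $Z$ lies in a unique run with period $\mathrm{per}(Z)$. This run contains every fragment $F\supseteq Z$ with $\mathrm{per}(F)\le |Z|/2$.*
- (c) *Distinct runs with periods $p$ and $q$ share fewer than $p+q$ positions.*
- (d) *A primitive string $V$ occurs in $VV$ only as a prefix and as a suffix.*

### 2.2 Queries on fragments

We access strings through the *PILLAR operations* of [7]. Besides character access, these are:

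- *LCE queries*, which return the length of the longest common prefix or suffix of two fragments;
- *IPM queries*, which return the occurrences of a fragment $X$ in a fragment shorter than $2|X|$, as an arithmetic progression.

**Lemma 5** ([16, 7]). *Each of the following takes $O(1)$ PILLAR operations and $O(1)$ further time.*

- (a) *Deciding whether $\mathrm{per}(X)\le|X|/2$ and, if so, computing $\mathrm{per}(X)$.*
- (b) *Computing the lengths of the borders of $X$ that lie in $[L..2L)$. These lengths form an arithmetic progression.*

**Theorem 6.**

- (a) ([16]) *After deterministic $O(n)$-time preprocessing of a static text, each PILLAR operation takes $O(1)$ time.*
- (b) ([14], [11, Corollary 1.3]) *A collection of strings can be maintained so that, with high probability, concat, split and PILLAR operations take $O(\log N)$ time, and $\mathrm{makestring}(U)$ takes $O(|U|+\log N)$ time.*
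- (c) ([21, Section 8 of the arXiv version]; see [8]) *The bounds of (b), multiplied by $(\log\log N)^{O(1)}$, can be achieved deterministically.*

## 3 Routes of fragments

### 3.1 Composing triangles

A fragment $F$ *steps by* $p$ if $p$ is the least positive shift at which $F$ matches and $p\le|F|$. For a run $R=(a,b,p)$, let
$$\mathrm{Triangle}(R)=\{F\subseteq[a..b-p] : |F|\ge p\}.$$

The following is the key lemma of [19]. There it is stated for overlapping occurrences, that is, for $|F|>p$. We also need adjacent occurrences, so we repeat the argument.

**Lemma 7.** *A fragment $F$ steps by $p$ if and only if $F\in\mathrm{Triangle}(R)$ for a run $R$ with period $p$.*

*Proof.* Let $F=[i..j]$ step by $p$. Then $[i..j+p]$ has period $p$ and length at least $2p$. A smaller period would be a smaller positive shift at which $F$ matches. Hence $[i..j+p]$ extends to a run with period $p$, whose triangle contains $F$.

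Conversely, a fragment $F=[i..j]\in\mathrm{Triangle}(R)$ matches at shift $p$. The string $V=T[i..i+p)$ is primitive, and $VV$ occurs at position $i$. By Lemma 4(d), $F$ matches at no shift in $(0..p)$. ∎

A *route* is a nonempty sequence $\pi=(p_1,\dots,p_t)$ of positive integers. Its *shifts* are $d_0=0$ and $d_k=p_1+\dots+p_k$. Its *span* is $d(\pi)=d_t$, and its *width* is $g(\pi)=\max_k p_k$.

A fragment $F$ *follows* $\pi$ if $F+d_{k-1}$ steps by $p_k$ for every $k$. Equivalently, $|F|\ge g(\pi)$ and the shifts in $[0..d_t]$ at which $F$ matches are exactly $d_0,\dots,d_t$. Thus a fragment follows at most one route of a given span. A border $B\neq X$ covers a fragment $X$ if and only if its prefix occurrence follows a route of span $|X|-|B|$.

If $F$ follows $\pi$, let $\mathrm{base}(F,\pi)$ be the largest fragment that contains $F$ and matches at all shifts of $\pi$.

**Lemma 8.** *If $F$ follows $\pi$, then so does every fragment $F'\subseteq\mathrm{base}(F,\pi)$ with $|F'|\ge g(\pi)$.*

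*Proof.* Let $R_k=(a_k,b_k,p_k)$ be the run whose triangle contains $F+d_{k-1}$. The fragment $\mathrm{base}(F,\pi)+d_{k-1}$ contains $F+d_{k-1}$ and matches at shift $p_k$. By maximality of $R_k$, it lies in $[a_k..b_k-p_k]$. Hence $F'+d_{k-1}\in\mathrm{Triangle}(R_k)$ for every $k$, and Lemma 7 applies. ∎

**Example 9.** In $T=\mathtt{aabaaabaabaaabaa}$, the fragment $[1..5]$ follows the route $(4,3,4)$, through the runs $(1,9,4)$, $(5,12,3)$ and $(8,16,4)$. By Lemma 8, so do $[1..4]$ and $[2..5]$. The fragment $[2..4]$ matches at the same shifts, but it is too short to make a step.

### 3.2 There are few routes at each scale

A *scale* $L$ is a power of two. A fragment $F$ is *regular* at scale $L$ if
$$L\le|F|<2L\qquad\text{and}\qquad\mathrm{per}(F)>L/4 .$$
Let $x,y$ be positions with $y-x\ge2L$. We say that $F$ *crosses from $x$ to $y$ along $\pi$* if $F$ is regular, $F$ follows $\pi$, $x\in F$ and $y\in F+d(\pi)$. In that case
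$$|d(\pi)-(y-x)|<2L. \tag{1}$$
Let $\Pi_L(x,y)$ be the set of routes along which some fragment crosses from $x$ to $y$.

**Theorem 10.** *The size of $\Pi_L(x,y)$ is bounded by an absolute constant.*

For $L<8$ there are only $O(1)$ choices of a regular fragment containing $x$ and, by (1), of a span. So let $L\ge8$ and $h=L/8$.

**Grouping the fragments.** The regular fragments containing $x$ lie in the window $W=(x-2L..x+2L)$. Call a run *heavy* if, for $k=h$ or $k=6h$, it has length at least $k$ and period at most $k/3$. By Lemma 4(c), two heavy runs with the same $k$ share fewer than $2k/3$ positions. Hence only $O(1)$ heavy runs intersect $W$.

Partition $W$ into $O(1)$ intervals of length at most $h$, called *cells*, so that each cell is either contained in or disjoint from each heavy run. Put two regular fragments containing $x$ in the same *group* if their first positions share a cell and their last positions share a cell. There are $O(1)$ groups.

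Fix a group $\mathcal G$, and let $K=[u..v]$ be the intersection of its fragments. Every $F=[i..j]\in\mathcal G$ satisfies $u-i<h$ and $j-v<h$, so $|K|>6h$. Moreover,
$$\mathrm{per}(K)>2h. \tag{2}$$
Indeed, otherwise $K$ lies in a heavy run with period at most $2h=L/4$. That run contains the cells of $u$ and $v$, and hence every fragment of $\mathcal G$, contradicting regularity.

The next lemma shows that, between two overlapping or adjacent occurrences of $F$, the fragment $K$ can occur at only $O(1)$ offsets. These offsets do not depend on the pair of occurrences.

**Lemma 11.** *For every $F=[i..j]\in\mathcal G$ there is a set $D_F$ of $O(1)$ integers with the following property. Suppose that $F$ matches at shifts $e'$ and $e''$, that $K$ matches at shift $e$, and that*
$$e'\le e<e''\le e'+|F|.$$
*Then the offset $o=e-e'$ belongs to $D_F$, and $[i..u+h)+o\subseteq F$.*

*Proof.* The fragment $K$ matches at both $e$ and $e''$, so $e''-e>2h$ by (2) and Lemma 4(a). Therefore $0\le o\le j-i-2h$. Together with $u-i<h$, this gives $[i..u+h)+o\subseteq F$.

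Since $F$ matches at shift $e'$,
$$T[t+e]=T[t+o]\qquad\text{whenever } t+o\in F. \tag{3}$$
Hence every prefix $Y$ of $K$ with $Y+o\subseteq F$ matches at shift $o$. In particular, $Y_0=[u..u+h)$ does. Let $q=\mathrm{per}(Y_0)$.

*Case 1: $q>h/3$.* By Lemma 4(a), $Y_0$ matches at only $O(1)$ shifts in $[0..2L)$. We let $D_F$ consist of these shifts.

*Case 2: $q\le h/3$.* Now $Y_0$ lies in a heavy run with period $q$. Let $\beta$ be its last position. The run contains the cell of $u$, so $[i..\beta]$ has period $q$. By (2) we have $\beta<v$. Thus $Y=[u..\beta+1]$ is a prefix of $K$, and $\mathrm{per}(Y)>h/2$ by Lemma 4(b).

If $\beta+1+o\le j$, then $Y$ matches at shift $o$. There are $O(1)$ such shifts in $[0..2L)$, and we put them in $D_F$.

It remains to consider $o\ge j-\beta$. We claim that $o<j-\beta+q$. Otherwise
$$i+e''\le j+1+e'=j+1+e-o\le\beta+1-q+e,$$
and also $\beta+1+e\le\beta+e''$. So the positions $\beta+1-q+e$ and $\beta+1+e$ both lie in $[i..\beta]+e''$. This fragment has period $q$, so the two positions hold the same character. Both $\beta+1-q$ and $\beta+1$ lie in $K$, which matches at shift $e$. Hence $T[\beta+1-q]=T[\beta+1]$, contradicting the maximality of the run.

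Thus $o\in[j-\beta..j-\beta+q)$. By Lemma 4(a), $Y_0$ matches at no more than one shift in this interval. We add that shift to $D_F$. ∎

*Proof of Theorem 10.* Fix a group $\mathcal G$. If one of its fragments crosses from $x$ to $y$ along a route of span $d$, then $K$ matches at shift $d$. By (1), (2) and Lemma 4(a), there are $O(1)$ such spans. Fix one of them.

Let $\mathcal G_d$ consist of the fragments of $\mathcal G$ that follow a route of span $d$. Let $E$ be the set of shifts in $[0..d]$ at which $K$ matches. Choose $F^*\in\mathcal G_d$ with the smallest first position $i^*$. For $e\in E$, let $\lambda(e)$ be the least $s\ge i^*$ such that $[s..v]$ matches at shift $e$.

We show that $\lambda$ takes $O(1)$ values. We have $\lambda(d)=i^*$. For $e<d$, let $e'\le e<e''$ be consecutive shifts of the route of $F^*$. By Lemma 11, the offset $o=e-e'$ lies in $D_{F^*}$, and $[i^*..u)+o\subseteq F^*$. By (3), $T[t+e]=T[t+o]$ for all $t\in[i^*..u)$. Hence $\lambda(e)$ is determined by $o$, which has $O(1)$ possible values.

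Symmetrically, let $j^*$ be the largest last position of a fragment in $\mathcal G_d$. Let $\rho(e)$ be the greatest $s\le j^*$ such that $[u..s]$ matches at shift $e$. The conditions on cells and groups are invariant under reversal of $T$, so the mirror image of the argument shows that $\rho$ takes $O(1)$ values.

A fragment $[i..j]\in\mathcal G_d$ matches at a shift $e\in[0..d]$ if and only if
$$e\in E,\qquad\lambda(e)\le i,\qquad j\le\rho(e).$$
Its route is therefore determined by the rank of $i$ among the values of $\lambda$ and the rank of $j$ among the values of $\rho$. This leaves $O(1)$ routes for each group and each span. ∎

## 4 Tables of routes

Fix a scale $L$. The *interior* of $T$ is the interval $(6L..n-6L]$. Throughout this section $x,y,z$ lie in the interior, with $y-x\ge2L$ and $z-y\ge2L$.

### 4.1 Profiles, records and tables

A route can be long, so we store only some of its parameters. Let $\pi=(p_1,\dots,p_t)$ and $q\le\min_k p_k$. The *$q$-blocks* of $\pi$ are the maximal arithmetic progressions with difference $q$ among $d_0,\dots,d_t$.

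The *profile* of $\pi$ consists of $t$, $d(\pi)$, $g(\pi)$, $q_0=\min_k p_k$, and the following data on the $q_0$-blocks:

- whether there is only one block;
- the sizes of the first and the last block;
- the smallest size of any other block, or $\infty$ if there is none.

For $q<q_0$ all $q$-blocks are singletons, so the profile determines these data for every $q\le q_0$. When two routes are concatenated, the last block of the first route fuses with the first block of the second, and they share one shift. The other blocks are unchanged. Hence the profile of a concatenation is computed from the two profiles in $O(1)$ time.

Next we need to recognize regular fragments without reading $T$. The two *probes* of $x$ are the fragments of length $\lceil L/2\rceil$ that start and end at $x$, respectively. If a probe has smallest period at most $L/4$, take the run given by Lemma 4(b) and intersect it with $[x-2L..x+2L]$. We call the result an *obstacle* of $x$. The at most two obstacles are found with $O(1)$ PILLAR operations, using Lemma 5(a) and LCE queries.

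Every fragment of length at least $L$ that contains $x$ contains a probe. So Lemma 4(b) gives the following.

**Observation 12.** *A fragment $F\ni x$ with $L\le|F|<2L$ is regular if and only if it is not contained in an obstacle of $x$.*

A *record* is a pair $(M,\pi)$, where $M$ is a fragment that follows $\pi$. It is stored in $O(1)$ words, as the endpoints of $M$ and the profile of $\pi$. The *triangle* of the record consists of the fragments inside $M$ of length at least $g(\pi)$. By Lemma 8, all of them follow $\pi$.

For $F=[i..j]$, let $F^+=[i-2L..j+2L]$. A set of records is *complete* for $(x,y)$ if:

1. every record $(M,\pi)$ has $M\subseteq[x-4L..x+4L]$;
2. whenever $F$ crosses from $x$ to $y$ along $\pi$, some record $(M,\pi)$ has $M\supseteq\mathrm{base}(F,\pi)\cap F^+$.

The margin in $F^+$ will let us recognize records of the same route.

A *table* for $(x,y)$ consists of the obstacles of $x$ and a complete set that has exactly one record for each route of $\Pi_L(x,y)$ and no other records. By Theorem 10, a table takes $O(1)$ space. We store its positions relative to $x$. By (1), all the conditions above involve only positions in $[x-6L..y+6L]$, which gives the next observation.

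**Observation 13.** *A table for $(x,y)$ stays valid, at the corresponding positions, in every string that contains $T[x-6L..y+6L]$.*

### 4.2 Computing tables

**Lemma 14.** *Given the obstacles of $x$ and a complete set of $O(1)$ records for $(x,y)$, a table for $(x,y)$ can be computed in $O(1)$ time.*

*Proof.* A *witness* of a record $(M,\pi)$ is a regular fragment $F=[i..j]$ in its triangle with $x\in F$ and $y\in F+d(\pi)$.

First we discard the records that have no witness. By Observation 12, being a witness is a disjunction of at most four conditions of the form $i\in I$, $j\in J$, $j-i\in G$, where $I,J,G$ are integer intervals. Such a condition is satisfiable exactly when the interval $\{j-i:i\in I,\,j\in J\}$ meets $G$. So the test takes $O(1)$ time.

Every remaining route belongs to $\Pi_L(x,y)$. The set is still complete, because the record required for a crossing fragment $F$ has $F$ as a witness.

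Then we apply the following rule as long as possible. If two records $(M,\pi)$ and $(M',\pi')$ have the same span and
$$|M\cap M'|\ge\max(g(\pi),g(\pi')),$$
we replace them by $(M\cup M',\pi)$. The fragment $M\cap M'$ follows both routes, so $\pi=\pi'$. Also $M\cup M'\subseteq\mathrm{base}(M\cap M',\pi)$, so the new pair is a record by Lemma 8. Completeness and witnesses are preserved.

Finally, consider two records $(M_1,\pi)$ and $(M_2,\pi)$ of the resulting set, with witnesses $F_1$ and $F_2$. Both witnesses contain $x$ and match at all shifts of $\pi$, so
$$F_2\subseteq\mathrm{base}(F_1,\pi)\cap F_1^+.$$
By completeness, some record $(M,\pi)$ has $M\supseteq F_1\cup F_2$. Then $|M\cap M_k|\ge|F_k|\ge g(\pi)$ for $k=1,2$. Since the rule no longer applies, all three records are the same. ∎

**Lemma 15.** *Given tables for $(x,y)$ and $(y,z)$, a table for $(x,z)$ can be computed in $O(1)$ time, without access to $T$.*

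*Proof.* For each record $(M_1,\pi_1)$ of the first table and $(M_2,\pi_2)$ of the second, let
$$M=M_1\cap(M_2-d(\pi_1)).$$
If $|M|\ge\max(g(\pi_1),g(\pi_2))$, we create $(M,\pi_1\pi_2)$. This is a record, since $M$ follows $\pi_1$ and $M+d(\pi_1)$ follows $\pi_2$. We create $O(1)$ records, all inside $[x-4L..x+4L]$.

To check completeness, let $F$ cross from $x$ to $z$ along $\pi=(p_1,\dots,p_t)$. The fragments $F+d_k$ together contain $[x..z]$, so $y\in F+d_k$ for some $k$. We have $0<k<t$ because $|F|<2L$. Split $\pi=\pi_1\pi_2$ after $k$ steps.

Then $F$ crosses from $x$ to $y$ along $\pi_1$, and $F+d_k$ crosses from $y$ to $z$ along $\pi_2$. The records guaranteed for these two crossings satisfy
$$M_1\supseteq\mathrm{base}(F,\pi)\cap F^+,\qquad M_2-d_k\supseteq\mathrm{base}(F,\pi)\cap F^+.$$
So the required record is created. We finish by applying Lemma 14. ∎

**Lemma 16.** *If $y-x\le4L$, a table for $(x,y)$ can be computed with $O(1)$ PILLAR operations and $O(1)$ further time.*

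*Proof.* We first choose at most four *cores*. A probe of $x$ with smallest period greater than $L/4$ is a core. Any other probe lies in a run $(a,b,q)$ with $q\le L/4$. We extend such a probe to the left up to position $a-1$ and, separately, to the right up to position $b+1$. Each extension of length less than $2L$ is a core.

By Lemma 4(b), every core has smallest period greater than $L/4$. Every regular fragment containing $x$ contains a core, since it contains a probe and is not inside an obstacle.

Fix a core $Z$. With $O(1)$ IPM queries we list the shifts in $[0..6L)$ at which $Z$ matches. There are $O(1)$ of them by Lemma 4(a). For each listed shift $e$, two LCE queries give the largest fragment $J_e$ that matches at shift $e$ and satisfies $Z\subseteq J_e\subseteq[x-4L..x+4L]$.

For every sequence $0=d_0<\dots<d_t$ of listed shifts with $t\ge1$, let $\pi$ be the route with these shifts, and let $M=\bigcap_kJ_{d_k}$. Since $M\supseteq Z$, the fragment $M$ follows $\pi$ exactly when $|M|\ge g(\pi)$ and no other listed shift $e<d_t$ has $M\subseteq J_e$. In that case we create the record $(M,\pi)$.

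Suppose that $F\supseteq Z$ crosses from $x$ to $y$ along $\pi$. By (1), all shifts of $\pi$ are listed. For this sequence of shifts,
$$M=\mathrm{base}(F,\pi)\cap[x-4L..x+4L]\supseteq\mathrm{base}(F,\pi)\cap F^+,$$
and $M$ follows $\pi$ by Lemma 8. Thus the records of all cores together form a complete set, and Lemma 14 applies. ∎

## 5 Reporting covers

A set of *checkpoints* at scale $L$ is a subset of the interior such that:

- any two checkpoints are at distance at least $2L$;
- every interval of $4L$ interior positions contains a checkpoint.

Consecutive checkpoints are at distance at most $4L$, so Lemma 16 applies to them. If $12L\ge n$, there are no checkpoints.

An *index with cost* $c_L\ge1$ stores checkpoints and tables for some pairs of them. It supports two operations in $O(c_L)$ time. The first finds the nearest checkpoint on either side of a position. The second, given checkpoints $x<y$, lists tables for $(x_0,x_1),\dots,(x_{r-1},x_r)$, where $x_0=x$ and $x_r=y$.

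**Lemma 17.** *Let $B\neq X$ be a border of a fragment $X$, regular at scale $L$. With $O(1)$ PILLAR operations and $O(c_L)$ further time, we can decide whether $B$ covers $X$. If it does, we also obtain the profile of the route from its first to its last occurrence in $X$.*

*Proof.* Let $X=[i..j]$. We move a fragment $F$, initially the prefix occurrence of $B$, along consecutive occurrences of $B$ in $X$. We keep the profile of the route travelled so far.

A *single step* finds the next occurrence in $X$ within distance $|B|$ by one IPM query. If there is none, we report failure. Each single step advances $F$ by more than $L/4$.

Let $x$ be the first checkpoint with $x\ge i$, and let $y$ be the last checkpoint with $y\le j-2L$. If one of them does not exist or $x\ge y$, then $|X|=O(L)$, and $O(1)$ single steps suffice.

Otherwise $x-i=O(L)$ and $j-y=O(L)$. We make single steps until $x\in F$. Then we process the tables for $(x_0,x_1),\dots,(x_{r-1},x_r)$ in order. In the $k$-th table we look for a record $(M,\pi)$ whose triangle contains $F$ and for which $x_k\in F+d(\pi)$. If there is none, we report failure. Otherwise we replace $F$ by $F+d(\pi)$, which lies in $X$ because $x_k\le j-2L$. Finally, we make single steps until $F$ is a suffix of $X$.

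By Lemma 8, every move follows a route, so success implies that $B$ covers $X$. Conversely, if $B$ covers $X$, the current fragment crosses from $x_{k-1}$ to $x_k$ along some route. A suitable record then exists by completeness. ∎

Highly periodic covers reduce to shorter ones, as in [10, 20]. Let $B$ be a string with $q=\mathrm{per}(B)$ and $2q\le|B|<3q$. For $k\ge0$, let $B^{(k)}$ be the string of length $|B|+kq$ with prefix $B$ and period $q$. A *block* of occurrences of $B$ in $X$ is a maximal progression of occurrences with difference $q$.

**Lemma 18.** *The string $B^{(k)}$ covers $X$ if and only if $B$ covers $X$ and every block has more than $k$ occurrences.*

*Proof.* A block with more than $k$ occurrences spans a fragment covered by $B^{(k)}$. This proves sufficiency.

Now let $B^{(k)}$ cover $X$. Since $B$ covers $B^{(k)}$, it covers $X$. Take any occurrence of $B$, and an occurrence of $B^{(k)}$ that contains its $q$-th position. The two share at least $q$ positions, so their union has period $q$. By Lemma 4(d), all occurrences of $B$ in this union belong to one block, and there are at least $k+1$ of them. ∎

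**Lemma 19.** *Given an index at every scale, all covers of a fragment $X$ can be reported with $O(\log(|X|+1))$ PILLAR operations and $O(\sum_{L\le|X|}c_L)$ further time.*

*Proof.* Call a border $B$ of $X$ *basic* if $|B|<3\,\mathrm{per}(B)$. A basic border with length in $[L..2L)$ is regular at scale $L$.

For each scale we compute the progression of border lengths in $[L..2L)$ by Lemma 5(b). If it has at least three elements, its difference $\delta$ satisfies $2\delta<L$. Every border from the third one on then has period $\delta$ and length greater than $4\delta$. So only the two shortest borders can be basic, and we test them with Lemma 5(a).

For each basic border $B\ne X$ we apply Lemma 17. Suppose that $B$ is a cover, and let $q=\mathrm{per}(B)$.

- If $|B|<2q$, we report $|B|$.
- Otherwise, the profile gives the smallest size $\Delta$ of a $q$-block, because all steps are at least $q$ by Lemma 4(a). We report $|B|,|B|+q,\dots,|B|+(\Delta-1)q$.

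If $X$ itself is basic, we also report $|X|$. By Lemma 18, all reported lengths are lengths of covers.

Conversely, let $C$ be a cover and $q=\mathrm{per}(C)$. If $|C|<2q$, then $C$ is basic and is reported. Otherwise, let $B$ be the prefix of $C$ whose length lies in $[2q..3q)$ and is congruent to $|C|$ modulo $q$. Then $B$ is a border of $C$, and $\mathrm{per}(B)=q$ by Lemma 4(b). So $B$ is a basic border of $X$ and $C=B^{(k)}$ for some $k$. By Lemma 18, $|C|$ is reported.

Each cover determines its basic border, so the progressions are disjoint. There are at most two for each scale. ∎

## 6 Solution to Dynamic Covers

*Proof of Theorem 1.* We store the strings using Theorem 6(b) or (c). Let $\tau$ be the time of a PILLAR operation.

**Data structure.** For each string of length $n$ and each scale $L\le n$, we keep a set of checkpoints, the position of the first one, and an AVL tree. The leaves of the tree are the pairs of consecutive checkpoints, in order.

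Each node stores the distance between the first and the last checkpoint of its subtree, and a table for this pair. By Lemma 15, a node is computed from its children in $O(1)$ time. Nodes contain only relative positions and are never modified. Trees can therefore be split and joined by path copying, in $O(\log n)$ time.

**Queries.** Checkpoints are located by descending the tree, and any range of leaves is the union of $O(\log n)$ subtrees. The tree is thus an index with cost $c_L=O(\log n)$. By Lemma 19, a query takes $O(\tau\log n+\log^2n)$ time.

**Creating a string.** At scale $L$ we take the interior multiples of $2L$ as checkpoints, and we build the tree using Lemmas 16 and 15. There are $O(n/L)$ tables at this scale, so the total time is $O(\tau n)$.

**Splitting.** Each of the two parts inherits the checkpoints that lie in its own interior. Both conditions on checkpoints still hold. The tables between inherited checkpoints stay valid by Observation 13. Hence $O(1)$ tree splits per scale suffice.

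**Concatenating.** The string $UV$ inherits the checkpoints of $U$ and of $V$, and their tables stay valid by Observation 13. An interval of $4L$ interior positions of $UV$ without a checkpoint is not contained in the interior of $U$ or of $V$. It therefore lies within distance $O(L)$ of the junction.

While such an interval exists, we make its $2L$-th position a checkpoint. The new checkpoint is at distance at least $2L$ from all others, so this happens $O(1)$ times. We compute the $O(1)$ new leaves by Lemma 16 and join them with the two trees.

Over all scales, a split or a concatenation takes $O(\tau\log n+\log^2n)$ time, in addition to the update of the underlying collection. Substituting the bounds of Theorem 6(b) and (c) completes the proof. ∎

## 7 Internal cover queries

*Proof of Theorem 2.* By Theorem 6(a), PILLAR operations take $O(1)$ time. At scale $L$ we take the $m_L\le n/(2L)$ interior multiples of $2L$ as checkpoints, so they can be located arithmetically. We build a complete binary tree of tables over them in $O(m_L)$ time.

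To speed up queries, we add a standard structure for range products [1]. Let $s_L=1$ if $L\ge\log n$, and $s_L=\lceil\log n\rceil$ otherwise. Mark every $s_L$-th checkpoint, and number the marked ones from $0$. The tables between consecutive marked checkpoints are computed in $O(m_L)$ total time.

For every dyadic interval of numbers, take the first marked checkpoint of its right half. Store a table between it and each other marked checkpoint of the interval. Working outwards from the middle, each table costs one application of Lemma 15. The time and space over all scales are
$$O\Big(\sum_L\Big(m_L+\frac{m_L}{s_L}\log n\Big)\Big)=O(n).$$

Any two marked checkpoints are connected by at most two stored tables. These are identified in $O(1)$ time from the highest bit in which their numbers differ. For arbitrary checkpoints there remain at most two ranges of at most $s_L$ leaves each. We cover each range by $O(1+\log s_L)$ nodes of the tree, found bottom-up.

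Thus $c_L=O(1)$ for $L\ge\log n$, and $c_L=O(\log\log n)$ for the $O(\log\log n)$ smaller scales. By Lemma 19, a query takes $O(\log n+(\log\log n)^2)=O(\log n)$ time. ∎

## 8 Conclusions

We have shown that all covers of a dynamic string, and of each of its fragments, can be maintained in polylogarithmic time. The same tables give an index of linear size for internal cover queries. The constant obtained in Theorem 10 is large, and we have not tried to optimize it.

A logarithmic gap remains in the dynamic bounds. For a fresh character $\#$, the string $\#U\#V$ has a cover other than itself exactly when $U=V$. The amortized $\Omega(\log N)$ lower bound for equality testing under splits and concatenations [14] therefore applies to Dynamic Covers. Can $O(\log N)$ time per operation be achieved?

It is also open whether the shortest *seed*, that is, the shortest cover of a superstring, can be maintained in polylogarithmic time.
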